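\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{cor}{Corollary}
\pagestyle{plain}
\title{Criteria for the Principle of Limiting Amplitude and Stabilization for the Fractional Diffusion-Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the diffusion-wave equation of order $\alpha \in (1,2)$ on $\Rn$, $n\ge 1$, we find necessary and sufficient conditions for the principle of limiting amplitude and for pointwise stabilization. They apply to all locally bounded data for which the Poisson integral converges absolutely, with no further assumption on growth or sign, and are expressed through means with an elementary positive kernel. Under a one-sided bound these means can be replaced by averages over balls; no growth condition admitting unbounded functions allows such a replacement. A criterion is obtained also for equations with a sectorial operator.
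\end{abstract}

\section{Introduction}

The Cauchy problem for the fractional diffusion-wave equation with an oscillating source has the form
\begin{equation}\label{eq}
\D u-\Delta u=\varphi (t)F(x),\quad u(0,x)=u^0(x),\quad u'_t(0,x)=u^1(x),\qquad t>0,\ x\in \Rn .
\end{equation}
Here $1<\alpha <2$, $\D$ is the Caputo-Dzhrbashyan derivative,
$$
\D u=\frac{\partial^2}{\partial t^2}I^{2-\alpha}\left( u-u^0-tu^1\right) ,\qquad (I^\beta y)(t)=\frac1{\Gamma (\beta )}\int\limits_0^t(t-\tau )^{\beta -1}y(\tau )\,d\tau ,
$$
and $\varphi (t)=E_\alpha (\mu t^\alpha )$, where $E_\alpha$ is the Mittag-Leffler function, $\mu =(i\omega )^\alpha$, $\omega >0$. The equation arises in viscoelasticity \cite{Ma}; for its fundamental solution and classical solvability see \cite{SW,Ps,K14}. We study two questions about the behavior of $u$ for large $t$.

The first one concerns the principle of limiting amplitude, that is the relation
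\begin{equation}\label{lap}
\frac{u(t,x)}{\varphi (t)}\longrightarrow v(x),\quad t\to \infty ,
\end{equation}
where $v$ solves the stationary equation
\begin{equation}\label{helm}
\mu v-\Delta v=F.
\end{equation}
This formulation is due to Kochubei \cite{K}, who proved \eqref{lap} for $n\ge 3$ and bounded integrable $u^0,u^1,F$. He also obtained an abstract version, with $-\Delta$ replaced by an injective nonnegative selfadjoint operator $A$, zero initial conditions, and the amplitude of the source in $D(A^{-1})$. These conditions are sufficient but not necessary.

The second question concerns stabilization, that is the existence of $\lim_{t\to \infty}u(t,x)$ when $F=0$. Denote by $(V_xg)(R)$ the average of a function $g$ over the ball of radius $R$ centered at $x$. It is shown in \cite{K} that, for a bounded continuous $u^0$ and $u^1=0$, the solution tends to a constant $c$ exactly when $(V_xu^0)(R)\to c$, as $R\to \infty$. This is the criterion found for the heat equation by Repnikov and Eidelman \cite{RE}. Pskhu \cite{Ps18} gave sufficient conditions of stabilization for rapidly growing data, and a criterion of stabilization to zero for asymptotically nonnegative ones. We do not know of an earlier criterion for unbounded data of variable sign, or of any criterion for \eqref{lap}.

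In this paper we answer both questions in the whole class where the Poisson formula makes sense. Set $q=2/(2-\alpha )$, and let $\T$ consist of the locally bounded Borel functions $g$ on $\Rn$ such that
$$
\int\limits_{\Rn}|g(x)|e^{-\varepsilon |x|^q}\,dx<\infty \quad \text{for every $\varepsilon >0$}.
$$
For $g\in \T$ we introduce the means
\begin{equation}\label{gauss}
\G_Rg(x)=\int\limits_{\Rn}\gamma (y)g(x+Ry)\,dy,\qquad \gamma (y)=\frac{q}{2\pi^{n/2}}|y|^{n(q-2)/2}e^{-|y|^q}.
\end{equation}
For $\alpha =1$ these are the Gauss means. If $u^1=0$, our criteria read as follows. Stabilization to $c$ at a point $x$ is equivalent to $\G_Ru^0(x)\to c$, as $R\to \infty$ (Theorem 4). The relation \eqref{lap} is equivalent to $\G_R(u^0-v)(x)\to 0$, which thus plays the role of a radiation condition (Theorem 1). An arbitrary $u^1\in \T$ adds an explicit term to both criteria. For zero initial conditions, \eqref{lap} is equivalent to $\G_RF(x)\to 0$ whenever $|F(x)|\le Ce^{a|x|}$ with $a<\omega^{\alpha /2}\cos (\pi \alpha /4)$, and this bound on $a$ is exact (Theorem 2). We also give a criterion for equations in a Banach space (Theorem 3), and show that the means \eqref{gauss} cannot be replaced by averages over balls, however slow the admitted growth of the data (Theorem 5).

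The main point is that the solution and the means \eqref{gauss} are obtained from each other by averaging over the past with respect to finite signed measures. Hence no Tauberian condition is needed to pass between them. Comparing summation methods in this way is a classical idea from the theory of Hausdorff means (\cite{Ha}, Chapter XI). The measures come from an integral representation for ratios of gamma functions, of the kind studied by Karp and Prilepkina \cite{KP1,KP2}.

\bigskip
\section{Representation of solutions}

Let $Z(t,\cdot )$ be the fundamental solution, that is the integrable function with the Fourier transform $E_\alpha (-t^\alpha |\xi |^2)$. Put $S(t)g(x)=\int Z(t,y)g(x+y)\,dy$. The kernels corresponding to $u^1$ and to the right-hand side are $I^1Z$ and $I^{\alpha -1}Z$, so that the Poisson formula \cite{Ps,K14} becomes
\begin{equation}\label{pois}
u(t,x)=S(t)u^0(x)+\int\limits_0^tS(\tau )u^1(x)\,d\tau +\int\limits_0^t\psi (t-\tau )S(\tau )F(x)\,d\tau ,
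\end{equation}
where $\psi (t)=(I^{\alpha -1}\varphi )(t)=t^{\alpha -1}E_{\alpha ,\alpha}(\mu t^\alpha )$. As in \cite{K}, we call \eqref{pois} the solution of \eqref{eq}. It is a classical solution under the assumptions of \cite{Ps,K14}, but smoothness of the data will not be used. Below $C,b$ denote various positive constants, $*$ is the convolution, and $\widehat y$ is the Laplace transform of $y$.

We need two standard facts \cite{KST}. As $t\to \infty$,
\begin{equation}\label{ml}
\varphi (t)=\frac1\alpha e^{i\omega t}+O(t^{-\alpha}),\qquad \psi (t)=\frac{(i\omega )^{1-\alpha}}\alpha e^{i\omega t}+O(t^{-\alpha -1}).
\end{equation}
For locally bounded functions $y,f$ on $[0,\infty )$ and a constant $c$,
\begin{equation}\label{volt}
y=c+I^\alpha (\mu y-f)\quad \text{if and only if}\quad y=c\varphi -\psi *f.
\end{equation}

Let $(M_xg)(r)$ be the average of $g$ over the sphere of radius $r$ centered at $x$. If $g\in \T$, then $M_xg$ belongs to the class $\PP$ of locally bounded Borel functions $m$ on $[0,\infty )$ with $\int_0^\infty |m(r)|e^{-\varepsilon r^q}dr<\infty$ for all $\varepsilon >0$. We have $\G_Rg(x)=(\G M_xg)(R)$, where
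\begin{equation}\label{Gm}
(\G m)(R)=\frac{q}{\Gamma (n/2)}\int\limits_0^\infty \left( \frac rR\right)^{nq/2}e^{-(r/R)^q}m(r)\,\frac{dr}r .
\end{equation}
In particular,
$$
\G [r^{2s}](R)=\frac{\Gamma (\frac n2+(2-\alpha )s)}{\Gamma (\frac n2)}R^{2s},\quad s\ge 0.
$$
A locally bounded Borel function $m$ lies in $\PP$ exactly when $\G |m|$ is bounded on bounded intervals.

A {\it Hausdorff mean} is an operator $m\mapsto \int m(\theta r)\,d\nu (\theta )$, where $\nu$ is a finite signed measure on $(0,1]$. It commutes with $\G$, and therefore preserves $\PP$. If $m$ is locally bounded and tends to $c$ at infinity, then its mean tends to $c\,\nu ((0,1])$, by dominated convergence. An example is
$$
(H_pm)(r)=p\int\limits_0^1\theta^{p-1}m(\theta r)\,d\theta ,\quad p>0;\qquad H_nM_xg=V_xg.
$$
We will also use, for $\delta >0$, the operator
\begin{equation}\label{B}
(B_n^\delta m)(r)=\frac{(r/2)^{2\delta}}{\Gamma (\delta )^2}\int\limits_0^1\int\limits_0^1m(r\sqrt{\sigma \tau})\,\sigma^{\frac n2-1}(1-\sigma )^{\delta -1}(1-\tau )^{\delta -1}\,d\sigma \,d\tau .
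\end{equation}
This is a Hausdorff mean multiplied by $r^{2\delta}$, so that it preserves $\PP$. Clearly,
\begin{equation}\label{Bs}
B_n^\delta [r^{2s}]=\frac{\Gamma (\frac n2+s)\Gamma (1+s)}{4^{\delta}\,\Gamma (\frac n2+s+\delta )\Gamma (1+s+\delta )}\,r^{2s+2\delta}.
\end{equation}
Thus $B_n^\delta$ is the negative power of the radial Laplacian; see \cite{SK} for such operators.

Each composition of operators considered below, evaluated at a fixed point, is the integral of $m$ against a finite measure on $(0,\infty )$, and the iterated integrals converge absolutely for all $m\in \PP$. By the uniqueness theorem for the Mellin transform, {\it it suffices to check identities between such compositions on the powers $r^{2s}$, $s\ge 0$}. For instance,
$$
(B_n^1m)(r)=\int\limits_0^r\rho^{1-n}\int\limits_0^\rho \sigma^{n-1}m(\sigma )\,d\sigma \,d\rho .
$$
Hence, for a continuous function $g$ whose distributional Laplacian is locally bounded, Green's formula takes the form
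\begin{equation}\label{green}
M_xg=g(x)+B_n^1M_x\Delta g.
\end{equation}

\medskip
\begin{lem}
Let $\Lambda =\alpha^\alpha (2-\alpha )^{2-\alpha}$ and
$$
h(s)=\Lambda^s\frac{\Gamma (\frac n2+s)\Gamma (1+s)}{\Gamma (1+\alpha s)\Gamma (\frac n2+(2-\alpha )s)}.
$$
There exist finite signed measures $\nu_\pm$ on $(0,1]$, with $\nu_\pm (\{ 1\} )>0$, such that
$$
\int \theta^{2s}\,d\nu_\pm (\theta )=h(s)^{\pm 1},\quad s\ge 0.
$$
\end{lem}

\medskip
{\it Proof}. For $a,c>0$ and $s\ge 0$ we have Malmst\'en's formula
$$
\log \frac{\Gamma (c+as)}{\Gamma (c)}=as\frac{\Gamma '(c)}{\Gamma (c)}+\int\limits_0^\infty (e^{-s\tau}-1+s\tau )P_{a,c}(\tau )\,\frac{d\tau}\tau ,\qquad P_{a,c}(\tau )=\frac{e^{-c\tau /a}}{1-e^{-\tau /a}}.
$$
Put $k(\tau )=\tau^{-1}\left( P_{1,n/2}+P_{1,1}-P_{\alpha ,1}-P_{2-\alpha ,n/2}\right) (\tau )$. As $\tau \to 0$,
$$
P_{a,c}(\tau )=\frac a\tau +\frac12-c+O(\tau ).
$$
Both the singular and the constant terms cancel in our combination. Therefore $k$ is bounded near the origin, and it decays exponentially at infinity. Since $h(0)=1$, we get
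$$
\log h(s)=Ls+\int\limits_0^\infty (e^{-s\tau}-1)k(\tau )\,d\tau
$$
with a constant $L$. By Stirling's formula, $s^{-1}\log h(s)\to 0$, as $s\to \infty$, so that $L=0$. Consequently, $h^{\pm 1}$ is the Laplace transform of the finite measure
$$
\exp \Bigl( \mp \int\limits_0^\infty k(\tau )\,d\tau \Bigr) \Bigl( \delta_0+\sum\limits_{j=1}^\infty \frac{(\pm 1)^j}{j!}k^{*j}(\tau )\,d\tau \Bigr)
$$
on $[0,\infty )$, where $\delta_0$ is the unit mass at the origin. It remains to substitute $\theta =e^{-\tau /2}$. $\qquad \blacksquare$

\medskip
Set $R_t=2\Lambda^{-1/2}t^{\alpha /2}$ and
\begin{equation}\label{T}
(Tm)(t)=\int (\G m)(\theta R_t)\,d\nu_+(\theta ),\quad m\in \PP .
\end{equation}

\begin{lem}
{\rm (i)} If $g\in \T$, then the integral $S(t)g(x)$ converges absolutely and equals $(TM_xg)(t)$.

{\rm (ii)} $TB_n^\delta m=I^{\alpha \delta}Tm$ for all $m\in \PP$, $\delta >0$.

{\rm (iii)} Let $m\in \PP$, $c\in \mathbb C$. Then $(Tm)(t)\to c$, as $t\to \infty$, if and only if $(\G m)(R)\to c$, as $R\to \infty$. The function $Tm$ is bounded if and only if $\G m$ is bounded.
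\end{lem}

\medskip
{\it Proof}. By Lemma 1,
\begin{equation}\label{Ts}
T[r^{2s}](t)=\frac{4^s\,\Gamma (\frac n2+s)\Gamma (1+s)}{\Gamma (\frac n2)\Gamma (1+\alpha s)}\,t^{\alpha s}.
\end{equation}
Together with \eqref{Bs}, this proves (ii).

Let $\gamma_R(y)=R^{-n}\gamma (y/R)$. The function $\widetilde Z(t,y)=\int \gamma_{\theta R_t}(y)\,d\nu_+(\theta )$ is integrable in $y$. For $g\in \T$,
$$
\int |\widetilde Z(t,y)g(x+y)|\,dy\le \| \nu_+\| \sup\limits_{R\le R_t}\G_R|g|(x)<\infty ,
$$
and $\int \widetilde Z(t,y)g(x+y)\,dy=(TM_xg)(t)$. For $\kappa \in \mathbb C^n$, the average of $e^{\kappa \cdot y}$ over the sphere $|y|=r$ is
$$
\sum\limits_{j=0}^\infty \frac{\Gamma (\frac n2)(\kappa \cdot \kappa )^jr^{2j}}{4^jj!\,\Gamma (\frac n2+j)}.
$$
This series is majorized by $e^{|\kappa |r}\in \PP$, so we may apply \eqref{Ts} termwise:
\begin{equation}\label{exp}
\int \widetilde Z(t,y)e^{\kappa \cdot y}\,dy=E_\alpha ((\kappa \cdot \kappa )t^\alpha ).
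\end{equation}
Taking $\kappa =-i\xi$ we see that $\widetilde Z=Z$, which proves (i).

The multiplicative convolution of $\nu_+$ and $\nu_-$ is the unit mass at 1. Hence
\begin{equation}\label{inv}
(\G m)(R_t)=\int (Tm)(\theta^{2/\alpha}t)\,d\nu_-(\theta ).
\end{equation}
Both $\G m$ and $Tm$ are bounded on bounded intervals, and $\nu_\pm ((0,1])=1$. Now (iii) follows from \eqref{T} and \eqref{inv} by dominated convergence. $\qquad \blacksquare$

\medskip
If $m$ depends on a parameter and $\G |m|$ is bounded on bounded intervals uniformly in this parameter, then the same argument shows that the convergence in (iii) is uniform for $Tm$ and $\G m$ simultaneously.

Note also that the ratio $\gamma_{\theta R}(y)/\gamma_R(y)$ is bounded for $|y|\ge R$, $0<\theta \le 1$, and tends to zero, as $|y|\to \infty$, if $\theta <1$. Therefore $Z(t,y)\sim \nu_+(\{ 1\} )\gamma_{R_t}(y)$, as $|y|\to \infty$. Thus $\T$ is precisely the class of locally bounded $g$ for which $S(t)g(x)$ converges absolutely for all $t>0$.

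\medskip
\begin{lem}
Let $m\in \PP$. If $(H_nm)(R)\to c$, as $R\to \infty$, then $(\G m)(R)\to c$. The converse is true if $m$ is bounded, or is real and bounded from one side.
\end{lem}

\medskip
{\it Proof}. Let $p=nq/2$. Checking on powers, we find that
$$
H_n=\frac npH_p+\Bigl( 1-\frac np\Bigr) H_nH_p,
$$
and the same holds with $n$ and $p$ interchanged. Hence $H_nm\to c$ is equivalent to $H_pm\to c$. The first assertion follows from the identity
$$
(\G m)(R)=\frac1{\Gamma (\frac n2+1)}\int\limits_0^\infty e^{-\rho}\rho^{n/2}(H_pm)(R\rho^{1/q})\,d\rho .
$$

For the converse we may assume that $m\ge 0$. The function
$$
U(z)=\int\limits_0^z\zeta^{\frac n2-1}m(\zeta^{1/q})\,d\zeta =\frac2nz^{n/2}(H_pm)(z^{1/q})
$$
is nondecreasing, and $\lambda^{n/2}\int_0^\infty e^{-\lambda z}dU(z)=\Gamma (\frac n2)(\G m)(\lambda^{-1/q})$. By Karamata's theorem (\cite{BGT}, Theorem 1.7.1), if the left-hand side tends to $c'\ge 0$, as $\lambda \to +0$, then $z^{-n/2}U(z)\to c'/\Gamma (\frac n2+1)$, as $z\to \infty$. This gives $H_pm\to c$. $\qquad \blacksquare$

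\medskip
The proofs of Lemmas 1--3 are valid for all $\alpha \in (0,2)$.

\bigskip
\section{Principle of limiting amplitude}

By a solution of \eqref{helm} we mean a distributional one. For a locally bounded $F$ such solutions exist on the whole of $\Rn$ and belong to $C^1$ (\cite{Ho}, Chapters 10 and 11). No restriction is imposed on their growth.

\medskip
\begin{teo}
Let $n\ge 1$ and $u^0,u^1,F\in \T$.

{\rm (i)} Let $v$ be a solution of \eqref{helm}. For each $x\in \Rn$, the function
$$
m_x=M_x(u^0-v)+B_n^{1/\alpha}M_xu^1
$$
belongs to $\PP$, and the relation \eqref{lap} holds at $x$ if and only if
\begin{equation}\label{crit}
(\G m_x)(R)\longrightarrow 0,\quad R\to \infty .
\end{equation}
The convergence in \eqref{lap} is locally uniform in $x$ if and only if this is so in \eqref{crit}.

{\rm (ii)} If $u(t,\cdot )/\varphi (t)$ converges in the sense of distributions, as $t\to \infty$, then the limit is a solution of \eqref{helm}.
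\end{teo}

\medskip
{\it Proof}. (i) Let $m=M_xv$. By \eqref{green},
\begin{equation}\label{mv}
m=v(x)+B_n^1(\mu m-M_xF).
\end{equation}
Since $|(B_n^1k)(r)|\le r\int_0^r|k(\rho )|\,d\rho$ for any $k$, and $M_xF\in \PP$, we have, for every $\varepsilon >0$,
$$
|m(r)|\le C_\varepsilon e^{\varepsilon r^q}+|\mu |r\int\limits_0^r|m(\rho )|\,d\rho .
$$
Gronwall's inequality gives $|m(r)|\le C_\varepsilon \exp (\varepsilon r^q+|\mu |r^2)$. As $q>2$, it follows that $m\in \PP$, and hence $m_x\in \PP$. These bounds are locally uniform in $x$.

Let us apply $T$ to \eqref{mv}. With $f(t)=S(t)F(x)$, Lemma 2 yields $Tm=v(x)+I^\alpha (\mu Tm-f)$. By \eqref{volt}, $\psi *f=v(x)\varphi -Tm$. The second term in \eqref{pois} equals $TB_n^{1/\alpha}M_xu^1$, by Lemma 2(ii). We obtain the exact decomposition
\begin{equation}\label{dec}
u(t,x)=\varphi (t)v(x)+(Tm_x)(t).
\end{equation}
Since $|\varphi (t)|\to 1/\alpha$, the relation \eqref{lap} means that $Tm_x\to 0$. It remains to use Lemma 2(iii) and the remark following it.

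(ii) Let $\chi \in C_0^\infty (\Rn )$, $g\in \T$. The function $g_\chi (y)=\int g(x+y)\chi (x)\,dx$ is smooth, and both $g_\chi$ and $\Delta g_\chi =g_{\Delta \chi}$ belong to $\T$. Applying $T$ to the identity \eqref{green} for $g_\chi$ at the origin, we get
$$
\langle S(t)g,\chi \rangle =\langle g,\chi \rangle +I^\alpha \langle S(\cdot )g,\Delta \chi \rangle .
$$
Put $y_1(t)=\langle u(t,\cdot ),\chi \rangle$, $y_2(t)=\langle u(t,\cdot ),\Delta \chi \rangle$. Since $I^1\psi =I^\alpha \varphi$, it follows from \eqref{pois} that
$$
y_1=\langle u^0+tu^1,\chi \rangle +I^\alpha \bigl( y_2+\langle F,\chi \rangle \varphi \bigr) .
$$
If $u/\varphi \to v$, then $y_1,y_2$ are bounded, and for $\R \lambda >0$
$$
\lambda^\alpha \widehat y_1(\lambda )=\lambda^{\alpha -1}\langle u^0,\chi \rangle +\lambda^{\alpha -2}\langle u^1,\chi \rangle +\widehat y_2(\lambda )+\langle F,\chi \rangle \widehat \varphi (\lambda ).
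$$
We set $\lambda =i\omega +\varepsilon$, multiply by $\alpha \varepsilon$, and let $\varepsilon \to +0$. By \eqref{ml}, the result is $\mu \langle v,\chi \rangle =\langle v,\Delta \chi \rangle +\langle F,\chi \rangle$. $\qquad \blacksquare$

\medskip
Adding to $v$ a multiple of $e^{\sqrt\mu x_1}$, we can give it any value at a prescribed point. Thus part (i) covers every possible limit of $u/\varphi$ at a single point.

Next we eliminate $v$ from the criterion. Let
$$
Q_z(y)=(2\pi )^{-n/2}\left( \frac{\sqrt z}{|y|}\right)^{\frac n2-1}K_{\frac n2-1}(\sqrt z\,|y|),\quad |\arg z|<\pi ,
$$
be the Green function of $z-\Delta$, where $K_{\frac n2-1}$ is the Macdonald function. It decays like $e^{-|y|\R \sqrt z}$, up to a power factor, and $\int Q_z(y)\,dy=1/z$. Denote
$$
a_\omega =\R \sqrt\mu =\omega^{\alpha /2}\cos \frac{\pi \alpha}4.
$$

\begin{teo}
Let $u^0=u^1=0$ and $|F(x)|\le Ce^{a|x|}$, where $0<a<a_\omega$. The ratio $u(t,x)/\varphi (t)$ has a finite limit at a point $x$ if and only if $\G_RF(x)\to 0$, as $R\to \infty$. The limit equals $(Q_\mu *F)(x)$.

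For $a=a_\omega$ this is false: there exists such an $F$ that, for every $x$, $\G_RF(x)\to 0$ but $u(t,x)$ is unbounded.
\end{teo}

\medskip
{\it Proof}. Fix $x$ and put $f(t)=S(t)F(x)$, so that $u=\psi *f$. By Lemma 2, the condition $\G_RF(x)\to 0$ means that $f(t)\to 0$. If it holds, then \eqref{ml} implies
\begin{equation}\label{uf}
u(t,x)=\frac{(i\omega )^{1-\alpha}}\alpha e^{i\omega t}\int\limits_0^te^{-i\omega \tau}f(\tau )\,d\tau +o(1),\quad t\to \infty .
\end{equation}

We begin with an estimate. Let $|m(r)|\le Ce^{ar}$. The integral \eqref{Gm} is holomorphic in $R$ for $|\arg R|<\pi /(3q)$, where $\R R^{-q}\ge \frac12|R|^{-q}$. The exponent conjugate to $q$ is $2/\alpha$, so that $ar\le \frac14(r/|R|)^q+b|R|^{2/\alpha}$. Hence $|(\G m)(R)|\le C\exp (b|R|^{2/\alpha})$. By \eqref{T}, the function $f$ is holomorphic in a sector around the positive half-axis and satisfies there the inequality $|f(t)|\le Ce^{b|t|}$. The same is true of $\varphi$, $\psi$ and $u=\psi *f$. Similarly, $\int |Z(t,y)|e^{a|y|}dy\le Ce^{bt}$ for $t>0$.

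{\it Sufficiency.} Comparing the Fourier transforms we see that $\int_0^\infty e^{-\lambda t}Z(t,y)\,dt=\lambda^{\alpha -1}Q_{\lambda^\alpha}(y)$ for $\lambda >0$. By the last estimate and Fubini's theorem,
$$
\widehat f(\lambda )=\lambda^{\alpha -1}(Q_{\lambda^\alpha}*F)(x)
$$
for large $\lambda >0$. The right-hand side is holomorphic on the set
$$
\{ \lambda :\ |\arg \lambda |<\pi ,\ \R \lambda^{\alpha /2}>a\} .
$$
This set contains $i\omega$, and its intersection with the right half-plane is connected. Thus, if $f(t)\to 0$, then $\widehat f$ extends holomorphically to a neighborhood of $i\omega$.

We use the theorem of M. Riesz (see \cite{Ko}, Chapter III): if a locally integrable function $f$ tends to zero at infinity and $\widehat f$ extends holomorphically to a neighborhood of $i\omega$, then $\int_0^te^{-i\omega \tau}f(\tau )\,d\tau \to \widehat f(i\omega )$. Now \eqref{uf} gives $u/\varphi \to (Q_\mu *F)(x)$.

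{\it Necessity.} Suppose that $u/\varphi \to c$. Then $y=c\varphi -u$ tends to zero on the positive half-axis. For a small $\vartheta >0$, the function $y(1+\zeta )$ is holomorphic and bounded by $Ce^{b|\zeta |}$ for $|\arg \zeta |\le \vartheta$. Let $b'=b/\sin \vartheta$. The function $y(1+\zeta )e^{\pm ib'\zeta}$ is bounded on both sides of the angle $0\le \pm \arg \zeta \le \vartheta$. By the Phragm\'en-Lindel\"of theorem, it is bounded inside, that is
$$
|y(1+\zeta )|\le Ce^{b'|\I \zeta |},\quad |\arg \zeta |\le \vartheta .
$$
For large $t$, the functions $y(t+\cdot )$ are therefore uniformly bounded on the unit disk. They tend to zero on its real diameter, so that $y''(t)\to 0$ by Vitali's theorem.

According to \eqref{volt}, $\mu y-f=\frac{d^2}{dt^2}I^{2-\alpha}(y-c)$. Let us write $t^{1-\alpha}/\Gamma (2-\alpha )=k_1(t)+k_2(t)$, where $k_1$ is integrable and supported in $[0,1]$, while $k_2$ is smooth and vanishes near the origin. Then $k_2''\in L_1(0,\infty )$, and for $t>2$
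$$
\mu y(t)-f(t)=\int\limits_0^1k_1(\tau )y''(t-\tau )\,d\tau +(k_2''*y)(t)-\frac{c\,t^{-\alpha}}{\Gamma (1-\alpha )}.
$$
All the terms on the right tend to zero. Hence $f(t)\to 0$.

{\it The case $a=a_\omega$.} Let
$$
F(x)=\int\limits_{\omega /2}^\omega \exp \left( (is)^{\alpha /2}x_1\right) ds.
$$
Then $|F(x)|\le Ce^{a_\omega |x|}$, and by \eqref{exp}
$$
f(t)=\int\limits_{\omega /2}^\omega E_\alpha ((is)^\alpha t^\alpha )\exp \left( (is)^{\alpha /2}x_1\right) ds.
$$
It follows from \eqref{ml}, which is uniform for frequencies in $[\omega /2,\omega ]$, and from the Riemann-Lebesgue lemma that $f(t)\to 0$. On the other hand, as $\varepsilon \to +0$,
$$
\widehat f(i\omega +\varepsilon )=\frac1\alpha \int\limits_{\omega /2}^\omega \frac{\exp \left( (is)^{\alpha /2}x_1\right)}{\varepsilon +i(\omega -s)}\,ds+O(1)=\frac{e^{\sqrt\mu x_1}}{i\alpha}\log \frac1\varepsilon +O(1).
$$
Therefore the integral in \eqref{uf} is unbounded in $t$, and so is $u(t,x)$. $\qquad \blacksquare$

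\medskip
For bounded $u^0$ and $F$, the criterion can be expressed through averages over balls. Consider the conditions, as $R\to \infty$,
\begin{equation}\label{A}
\bigl( V_x(F-\mu u^0)\bigr) (R)\longrightarrow 0,
\end{equation}
\begin{equation}\label{Bc}
R^{2/\alpha}(V_xu^1)(R)\longrightarrow 0.
\end{equation}

\begin{cor}
Let $u^0,F$ be bounded, $u^1\in \T$, $v=Q_\mu *F$, $x\in \Rn$.

{\rm (i)} If \eqref{Bc} holds, then the relation \eqref{lap} at $x$ is equivalent to \eqref{A}.

{\rm (ii)} If \eqref{A} holds and $u^1\ge 0$, then the relation \eqref{lap} at $x$ is equivalent to \eqref{Bc}.
\end{cor}

\medskip
{\it Proof}. By dominated convergence,
$$
(V_xv)(R)-\mu^{-1}(V_xF)(R)=\int Q_\mu (y)\left[ (V_{x-y}F)(R)-(V_xF)(R)\right] dy\longrightarrow 0.
$$
Since $u^0-v$ is bounded, Lemma 3 shows that \eqref{A} is equivalent to $\G_R(u^0-v)(x)\to 0$.

Let $\delta =1/\alpha <1$, $m=B_n^\delta M_xu^1$, $W=V_xu^1$. Checking on powers we find that $H_nB_n^\delta =B_{n+2}^\delta H_n$, so that $H_nm=B_{n+2}^\delta W$. By \eqref{B},
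$$
(H_nm)(r)=C\int\limits_0^1\int\limits_0^1(r\sqrt{\sigma \tau})^{2\delta}W(r\sqrt{\sigma \tau})\,\sigma^{\frac n2-\delta}\tau^{-\delta}(1-\sigma )^{\delta -1}(1-\tau )^{\delta -1}\,d\sigma \,d\tau .
$$
The weight here is integrable. Hence \eqref{Bc} implies $H_nm\to 0$, and then $\G m\to 0$.

Conversely, let $u^1\ge 0$ and $\G m\to 0$. By Lemma 3, $H_nm\to 0$. We have $W(\theta r)\ge 2^{-n}W(r/2)$ for $\frac12\le \theta \le 1$. Restricting the integral to $\sigma ,\tau \ge \frac12$ we get $r^{2\delta}W(r/2)\le C(H_nm)(r)$, whence \eqref{Bc}. Both assertions now follow from Theorem 1. $\qquad \blacksquare$

\medskip
The condition \eqref{A} holds, for example, if $u^0$ and $F$ vanish at infinity or belong to $L_p(\Rn )$ with $p<\infty$. By H\"older's inequality, \eqref{Bc} holds if $u^1\in L_p(\Rn )$, $1\le p\le n\alpha /2$. The example $u^1=(1+|x|)^{-2/\alpha}$ shows that this range of $p$ is exact. In particular, Theorem 1 of \cite{K} remains true for $n=2$. It fails for $n=1$, where \eqref{Bc} is violated by every nontrivial $u^1\ge 0$.

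\bigskip
\section{An equation with a sectorial operator}

Let $A$ be a closed operator on a complex Banach space $X$. We assume that, for some $\vartheta \in (\pi \alpha /2,\pi )$, the resolvent $\mathcal R(z)=(z+A)^{-1}$ exists and satisfies the inequality $\| z\mathcal R(z)\| \le C$ for $z\ne 0$, $|\arg z|\le \vartheta$. Consider the problem
$$
\D u+Au=\varphi (t)f_0,\quad u(0)=u^0,\quad u'(0)=u^1,
$$
with $u^0,u^1,f_0\in X$. Its mild solution (see \cite{Ba}) is the function, continuous for $t>0$, with the Laplace transform
$$
\widehat u(\lambda )=\mathcal R(\lambda^\alpha )\left( \lambda^{\alpha -1}u^0+\lambda^{\alpha -2}u^1+\widehat \varphi (\lambda )f_0\right) .
$$
For the stability theory in the case $f_0=u^1=0$ see \cite{LL}. In the present setting, the conditions on $u^0$ and $u^1$ separate.

\medskip
\begin{teo}
The ratio $u(t)/\varphi (t)$ converges in $X$, as $t\to \infty$, if and only if
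\begin{equation}\label{abs}
f_0-\mu u^0\in \overline{\Ran A}\qquad \text{and}\qquad \lim\limits_{z\to +0}z^{1-1/\alpha}(z+A)^{-1}u^1=0.
\end{equation}
The limit equals $v=(\mu +A)^{-1}f_0$.
\end{teo}

\medskip
{\it Proof}. Put $g=u^0-v$, $w=u-\varphi v$. Since $\widehat \varphi (\lambda )=\lambda^{\alpha -1}/(\lambda^\alpha -\mu )$, the resolvent identity gives
$$
\lambda \widehat w(\lambda )=N(\lambda^\alpha ),\qquad N(z)=z\mathcal R(z)g+z^{1-1/\alpha}\mathcal R(z)u^1.
$$
By the inversion formula,
\begin{equation}\label{cont}
w(t)=\frac1{2\pi i}\int\limits_{\mathcal L}e^\zeta N\left( (\zeta /t)^\alpha \right) \frac{d\zeta}\zeta ,
\end{equation}
where $\mathcal L$ is the boundary of the domain $\{ |\zeta |>1,\ |\arg \zeta |<\vartheta /\alpha \}$. In particular, $\| w(t)\| \le C(1+t)$.

The identities $g=z\mathcal R(z)g+A\mathcal R(z)g$ and $z\mathcal R(z)A\eta =z(\eta -z\mathcal R(z)\eta )$, $\eta \in D(A)$, show that $z\mathcal R(z)g\to 0$, as $z\to +0$, exactly when $g\in \overline{\Ran A}$. Also $f_0-\mu u^0=Av-\mu g$. Therefore \eqref{abs} means that each of the two terms of $N(z)$ tends to zero, as $z\to +0$.

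Suppose that \eqref{abs} holds. We have $\mathcal R(z)=\left[ I+(|z|-z)\mathcal R(z)\right] \mathcal R(|z|)$, and the first factor is bounded for $|\arg z|\le \vartheta$. Hence $N$ is bounded in this sector and tends to zero at its vertex. By \eqref{cont} and dominated convergence, $w(t)\to 0$.

Conversely, let $u/\varphi \to v'$. Then $\alpha \varepsilon \widehat w(i\omega +\varepsilon )\to v'-v$, as $\varepsilon \to +0$. Since $\widehat w$ is holomorphic at $i\omega$, we get $v'=v$. Thus $w(t)\to 0$, and so $N(z)\to 0$, as $z\to +0$. The operators $(z+A)\mathcal R(2z)$, $z>0$, are uniformly bounded, and
$$
2(z+A)\mathcal R(2z)N(z)-N(2z)=\left( 2-2^{1-1/\alpha}\right) z^{1-1/\alpha}\mathcal R(2z)u^1.
$$
It follows that the second term of $N$ tends to zero, and then so does the first one. $\qquad \blacksquare$

\medskip
For a nonnegative selfadjoint operator and zero initial conditions, the principle of limiting amplitude is thus equivalent to $f_0\perp \ker A$. In particular, the assumption $f_0\in D(A^{-1})$ in Theorem 2 of \cite{K} can be dropped. Taking $A=-\Delta$ on $L_p(\Rn )$, $1\le p\le \infty$, we obtain a criterion of convergence in $L_p$.

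\bigskip
\section{Stabilization}

Let now $F=0$.

\medskip
\begin{teo}
Let $n\ge 1$, $u^0,u^1\in \T$, $c\in \mathbb C$.

{\rm (i)} For each $x\in \Rn$, we have $u(t,x)\to c$, as $t\to \infty$, if and only if
$$
\G \left( M_xu^0+B_n^{1/\alpha}M_xu^1\right) (R)\longrightarrow c,\quad R\to \infty .
$$
For $u^1=0$, this is the condition $\G_Ru^0(x)\to c$.

{\rm (ii)} Let $u^1=0$, and let $u^0$ be real and bounded from one side. Then $u(t,x)\to c$ at some point $x$ if and only if $(V_0u^0)(R)\to c$, as $R\to \infty$. In this case $u(t,x)\to c$ for all $x\in \Rn$.
\end{teo}

\medskip
{\it Proof}. By \eqref{pois} and Lemma 2, $u(\cdot ,x)=T(M_xu^0+B_n^{1/\alpha}M_xu^1)$, so that (i) follows from Lemma 2(iii).

In (ii) we may assume that $u^0\ge 0$. By (i) and Lemma 3, the relation $u(t,x)\to c$ is equivalent to $(V_xu^0)(R)\to c$. The ball of radius $R$ centered at $x$ lies between the balls of radii $R\pm |x|$ centered at the origin. Hence the last relation does not depend on $x$. $\qquad \blacksquare$

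\medskip
Finally, we show that the one-sided bound in (ii) cannot be replaced by a growth condition, and that for unbounded data the criterion really depends on $\alpha$. Denote by $u_\alpha$ the solution of order $\alpha$ with $F=u^1=0$. For $\alpha =1$, this is the solution of the heat equation.

\medskip
\begin{teo}
Let $1\le \alpha <\alpha '<2$, and let $\Phi$ be any positive function on $[0,\infty )$ tending to infinity. There exists a real function $u^0\in C^\infty (\Rn )$, with a bounded gradient and $|u^0(x)|\le \Phi (|x|)$, such that $u_\alpha (t,x)\to 0$ locally uniformly, as $t\to \infty$, while $u_{\alpha '}(t,x)$ is unbounded for every $x$. The averages $(V_xu^0)(R)$ have no finite limit for any $x$.
\end{teo}

\medskip
{\it Proof}. We mark by a prime the objects corresponding to $\alpha '$. Let
$$
\check \gamma (\xi )=\int \gamma (y)|y|^{i\xi}\,dy=\frac{\Gamma (\frac n2+\frac{i\xi}q)}{\Gamma (\frac n2)},\quad \xi \in \mathbb R.
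$$
Since $q'>q$, Stirling's formula shows that $|\check \gamma '(\xi )/\check \gamma (\xi )|\to \infty$, as $\xi \to \infty$.

Take $\chi \in C_0^\infty (\mathbb R)$ with $0\le \chi \le \chi (0)=1$, and set $g(y)=\chi (\varepsilon \log |y|)|y|^{i\xi}$. Since $\gamma (y)\log |y|$ is integrable,
$$
\G_Rg(0)=\chi (\varepsilon \log R)R^{i\xi}\check \gamma (\xi )+O(\varepsilon )
$$
uniformly in $R>0$, and similarly for $\G '$. We choose first a large $\xi$, then a small $\varepsilon$, multiply $g$ by a suitable constant, and take the real part. In this way we obtain, for each $k\ge 1$, a real function $g_k\in C_0^\infty (\Rn \setminus \{ 0\} )$ with
$$
\sup\limits_{R>0}|\G_Rg_k(0)|\le 2^{-k},\qquad \G '_1g_k(0)=k.
$$

Put $h_k(x)=g_k(x/\lambda_k)$. The numbers $\lambda_k\ge k$ are chosen successively, so large that:

\smallskip
(a) the support of $h_k$ lies in $\{ |x|\ge k\}$ and is disjoint from the previous ones, and $|h_k(x)|\le \Phi (|x|)$;

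(b) $k\| \nabla h_k\|_\infty \le 2^{-k}$;

(c) $\sum_{j<k}|\G '_{\lambda_k}h_j(0)|\le 1$;

(d) $|\G '_{\lambda_j}h_k(0)|\le 2^{-k}$ for all $j<k$.

\smallskip
\noindent The condition (c) can be met because the means of a bounded function with compact support tend to zero uniformly, as $R\to \infty$. The condition (d) can be met because $\G '_Rg_k(0)\to g_k(0)=0$, as $R\to 0$.

Let $u^0=\sum_kh_k$. This function is smooth, $|u^0(x)|\le \Phi (|x|)$, and $|\nabla u^0|\le 1$. By (b), $|\G_Rh_k(x)|\le 2^{1-k}$ for $|x|\le k$ and all $R$. Each term $\G_Rh_k$ tends to zero uniformly. Therefore $\G_Ru^0\to 0$ locally uniformly.

On the other hand, (c) and (d) give $\G '_{\lambda_k}u^0(0)\ge k-2$. Since $|\G '_Ru^0(x)-\G '_Ru^0(0)|\le |x|$, the means $\G '_Ru^0(x)$ are unbounded for every $x$. The assertions about $u_\alpha$ and $u_{\alpha '}$ follow from Lemma 2 and the remark after it. The last assertion follows from Lemma 3 applied with $\alpha '$. $\qquad \blacksquare$

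\medskip
For $\alpha >1$, let us take this function as $F$, with zero initial conditions. By Theorem 2, the principle of limiting amplitude holds for the order $\alpha$ and fails for the order $\alpha '$. Thus the boundedness of $F$ in the Corollary cannot be weakened to a growth condition either.

The above construction works for any two normalized kernels of the form $C|y|^{b-n}e^{-|y|^p}$, $b,p>0$, whose transforms have an unbounded ratio. The modulus of such a transform behaves like $C|\xi |^{b/p-1/2}e^{-\pi |\xi |/(2p)}$, and this asymptotics determines $b$ and $p$. Hence neither of the two exponents in \eqref{gauss} can be changed in Theorem 4(i).

\begin{thebibliography}{99}

\bibitem{Ba} E. G. Bajlekova, {\it Fractional Evolution Equations in Banach Spaces}, PhD thesis, Eindhoven University of Technology, 2001.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, {\it Regular Variation}, Cambridge University Press, 1987.

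\bibitem{Ha} G. H. Hardy, {\it Divergent Series}, Clarendon Press, Oxford, 1949.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators II}, Springer, Berlin, 1983.

\bibitem{KP1} D. Karp and E. Prilepkina, Completely monotonic gamma ratio and infinitely divisible $H$-function of Fox, {\it Comput. Methods Funct. Theory} {\bf 16} (2016), 135--153.

\bibitem{KP2} D. Karp and E. Prilepkina, Some new facts concerning the delta neutral case of Fox's $H$ function, {\it Comput. Methods Funct. Theory} {\bf 17} (2017), 343--367.

\bibitem{KST} A. A. Kilbas, H. M. Srivastava, and J. J. Trujillo, {\it Theory and Applications of Fractional Differential Equations}, Elsevier, Amsterdam, 2006.

\bibitem{K} A. N. Kochubei, Asymptotic properties of solutions of the fractional diffusion-wave equation, {\it Fract. Calc. Appl. Anal.} {\bf 17} (2014); arXiv:1404.7612.

\bibitem{K14} A. N. Kochubei, Cauchy problem for fractional diffusion-wave equations with variable coefficients, {\it Appl. Anal.} {\bf 93} (2014); arXiv:1308.6452.

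\bibitem{Ko} J. Korevaar, {\it Tauberian Theory. A Century of Developments}, Springer, Berlin, 2004.

\bibitem{LL} C.-Y. Li and M. Li, Asymptotic stability of fractional resolvent families, {\it J. Evol. Equ.} {\bf 21} (2021).

\bibitem{Ma} F. Mainardi, {\it Fractional Calculus and Waves in Linear Viscoelasticity}, Imperial College Press, London, 2010.

\bibitem{Ps} A. V. Pskhu, The fundamental solution of a diffusion-wave equation of fractional order, {\it Izv. Math.} {\bf 73} (2009), 351--392.

\bibitem{Ps18} A. V. Pskhu, On stabilization of solutions of the Cauchy problem for fractional diffusion-wave equation, {\it Itogi Nauki Tekh. Sovrem. Mat. Prilozh. Temat. Obz.} {\bf 149} (2018), 84--94; English translation: {\it J. Math. Sci.} {\bf 250} (2020).

\bibitem{RE} V. D. Repnikov and S. D. Eidelman, A new proof of the theorem on the stabilization of the solution of the Cauchy problem for the heat equation, {\it Math. USSR Sb.} {\bf 2} (1967), 135--139.

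\bibitem{SW} W. R. Schneider and W. Wyss, Fractional diffusion and wave equations, {\it J. Math. Phys.} {\bf 30} (1989), 134--144.

\bibitem{SK} I. G. Sprinkhuizen-Kuyper, A fractional integral operator corresponding to negative powers of a certain second-order differential operator, {\it J. Math. Anal. Appl.} {\bf 72} (1979), 674--702.

\end{thebibliography}

\end{document}
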